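\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts}

\title{\textbf{Subconvexity for number fields of large degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\A{\mathbb{A}}
\def\E{\mathbb{E}}
\def\OK{\mathcal{O}}
\def\cB{\mathcal{B}}
\def\fa{\mathfrak{a}}
\def\fd{\mathfrak{d}}
\def\eps{\varepsilon}
\def\lle{\preccurlyeq}
\def\Nm{\mathrm{N}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcounter{remark}
\newenvironment{remark}{\par\smallskip\noindent\refstepcounter{remark}\textbf{Remark \theremark}\ }{\par\smallskip}
\newenvironment{pf}{\par\noindent Proof: }{\hfill$\Box$\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
We show that the bounds of Weyl and van der Corput hold for all number fields at once. For instance, a field $K$ of degree $n$ and absolute discriminant $D$ satisfies $|\zeta_K(1/2+it)|\le C^nD^2(1+|t|)^{27n/164}$ with an absolute constant $C$. The Weyl exponent $n/6+n\eps$ is reached with the factor $D^{1/4+\eps}$. We deduce unconditional results on the real parts of the low-lying zeros in towers of bounded root discriminant.
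\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Preview of results}

Let $K$ be a number field of degree $n$, and let $D$ be the absolute value of its discriminant. Rademacher's form of the convexity bound (\cite{Ra}) gives, for every $\eps>0$,
\begin{equation}\label{eq:convex}
|\zeta_K(1/2+it)|\le C(\eps)^n\left(D(1+|t|)^n\right)^{1/4+\eps}.
\end{equation}
Heath-Brown (\cite{HB2}) extended the Weyl bound to every field: $\zeta_K(1/2+it)\ll_{K,\eps}(1+|t|)^{n/6+\eps}$. Subconvex bounds for Hecke characters can be found in \cite{So}, \cite{MV} and \cite{Wu}, and Bourgain (\cite{Bo}) reached the exponent $13/84$ for $K=\Q$. In all these works the field is fixed. Near the line $\Re s=1$, Bartz (\cite{Ba}) made the dependence on the field explicit, with constants which grow much faster than $C^n$.

We consider the problem of proving such bounds while keeping a constant of the size $C^n$ of (\ref{eq:convex}). This is the size which matters in large degree. By the theorem of Golod and Shafarevich, there are infinite towers in which the root discriminant $\Delta=D^{1/n}$ is bounded (see \cite{Od} and \cite{TV}). At a fixed height $t$, the conductor $D(1+|t|)^n$ is then only exponential in $n$. A constant as large as $n!$ cancels any saving in the exponent.

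\paragraph*{Growth in the critical strip}
Let $\chi$ be a unitary Hecke character of $K$ which is unramified at every finite place. At an archimedean place $v$ of degree $n_v$, write $\chi_v(x)=(x/|x|)^{k_v}|x|^{in_vt_v}$, with $k_v\in\{0,1\}$ if $v$ is real. Set
$$Q_v=1+|k_v|+|t_v|\qquad\mbox{and}\qquad Q=\prod_vQ_v^{n_v}.$$
The function $\zeta_K(s+it)$ is one of the $L(s,\chi)$, with $Q=(1+|t|)^n$.

\begin{theorem}\label{th:weyl}
For each $\eps>0$ there is a constant $C(\eps)$ such that, for every $K$ and every $\chi$ as above,
$$|L(1/2,\chi)|\le C(\eps)^nD^{1/4+\eps}Q^{1/6+\eps}.$$
\end{theorem}

The power of $D$ is the same as in (\ref{eq:convex}). If we allow a larger power, we obtain every bound given by van der Corput's two processes. A \emph{van der Corput pair} is a pair obtained from $(0,1)$ by finitely many applications of
$$A(\kappa,\lambda)=\left(\frac{\kappa}{2\kappa+2},\frac{\kappa+\lambda+1}{2\kappa+2}\right)\qquad\mbox{and}\qquad B(\kappa,\lambda)=\left(\lambda-\frac12,\kappa+\frac12\right).$$

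\begin{theorem}\label{th:vdc}
There is an absolute constant $C$ such that, for every $K$ and every $\chi$ as above,
\begin{equation}\label{eq:subweyl}
|L(1/2,\chi)|\le C^nD^2Q^{27/164}.
\end{equation}
Moreover, if $(\kappa,\lambda)$ is a van der Corput pair with $0<\lambda-\kappa<1$, then
\begin{equation}\label{eq:pairs}
|L(\lambda-\kappa,\chi)|\le C(\kappa,\lambda)^nD^2Q^{\kappa}\log(2Q).
\end{equation}
\end{theorem}

\begin{remark}
Since $27/164<1/6$, for each $\Delta_0$ there is a height $t_0$ such that $|\zeta_K(1/2+it)|\le|t|^{n/6}$ for all $|t|\ge t_0$ and all fields of root discriminant at most $\Delta_0$. We know of no earlier bound of Weyl strength which is uniform in this sense. A zero-free half-plane $\Re s>\Theta$ leads, by Littlewood's argument, to the exponent $(2\Theta-1)/4$. One would need $\Theta\le 34/41$ to match the exponent of $Q$ in (\ref{eq:subweyl}) that way.
\end{remark}

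\begin{remark}
The saving is in $Q$ only. We prove no subconvex bound in the discriminant aspect, and we do not treat finite ramification. The constants are effective, but we have not computed them.
\end{remark}

\paragraph*{Real parts of low-lying zeros}
Under the generalised Riemann hypothesis, Tsfasman and Vl\u{a}du\c{t} (\cite{TV}) found the limiting distribution of the zeros of $\zeta_K$ in a tower. Unconditional results on the ordinates of the lowest zeros are given in \cite{Ho} and \cite{TZ}. As for the real parts, (\ref{eq:convex}) is compatible with nearly all zeros of bounded height approaching the edges of the critical strip. Theorem \ref{th:vdc} rules this out.

For $U\ge2$, give each non-trivial zero $\rho=\beta+i\gamma$ of $\zeta_K$, counted with multiplicity, a mass proportional to $(U^2+\gamma^2)^{-1}$. Let $\mathbb P_U$ be the resulting probability measure and $\E_U$ its expectation.

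\begin{theorem}\label{th:zeros}
For every number field, every $U\ge2$ and every integer $j\ge3$,
$$\E_U\left|\beta-\frac12\right|\le\frac{27}{82}+O\left(\frac{\log2\Delta}{\log U}\right),\qquad
\mathbb P_U\left(\beta\ge1-\frac{j}{2^{j+1}-4}\right)\le\frac4j+O_j\left(\frac{\log2\Delta}{\log U}\right).$$
The implied constants do not depend on the field or on its degree.
\end{theorem}

For example, once $U$ is large in terms of $\Delta$ alone, more than one percent of the mass lies in the strip $1/6\le\beta\le5/6$.

\paragraph*{About the method}
The analytic devices are classical. Theorem \ref{th:weyl} combines a quadratic approximation of the phase, as in the work of Weyl, Hardy and Littlewood, with a short second moment, as in \cite{HB1}. The use of a localised test function in a period integral follows \cite{MV} and \cite{NV}. The processes $A$ and $B$ are due to van der Corput and Phillips (see \cite{GK}), and \cite{HB2} already rests on a van der Corput method in $n$ variables.

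What we add is an arrangement of these devices which uses no integral basis and no fundamental domain for the units. Every analytic estimate is made at a single place and loses a constant there. The arithmetic enters through counts of points in polydiscs, which lose only $C^n$.

\subsection{Notations}

\begin{itemize}
\item The letter $v$ denotes an archimedean place, and $K_\infty=\prod_vK_v$. We put $|x|_v=|x|^{n_v}$. For $x\in K_\infty$, let $\|x\|=\prod_v|x_v|_v$. The idelic norm is also written $\|x\|$.
\item $\OK$ is the ring of integers, $\widehat\OK$ its profinite completion, and $\fd$ the different.
\item $e_v(x)=\exp(2\pi i\,\mathrm{Tr}_{K_v/\R}\,x)$. The measure $dx$ is Lebesgue measure on $\R$ and twice Lebesgue measure on $\C$. The Fourier transform is $\widehat F(\xi)=\int F(x)e_v(-x\xi)dx$. On $K_\infty$ we take products.
\item $d^\times x=dx/|x|_v$ on $K_v^\times$. At a finite place, the units have volume $1$.
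\item $X\ll Y$ means $|X|\le CY$, and $X\lle Y$ means $|X|\le C^nY$. The constant $C$ may depend on $\eps\in(0,1]$ and on parameters declared fixed, but never on $K$, $n$ or $\chi$. A product over $v$ of bounds of the first kind is a bound of the second kind.
\item $\omega(x)=\prod_v(1+|x_v|^2)^{-3}$.
\item $\tau_v=-t_v/2\pi$ if $v$ is real, and $\tau_v=-t_v/2\pi+ik_v/4\pi$ if $v$ is complex. Then $\max(1,|\tau_v|)\le Q_v\ll\max(1,|\tau_v|)$, and
\begin{equation}\label{eq:chilog}
\overline{\chi_v(x)}=e_v(\tau_v\log x)\qquad\mbox{for }|x-1|<1.
\end{equation}
\end{itemize}

\subsection{How many points of an ideal lie in a polydisc?}

An \emph{ideal lattice} is a set $\Lambda=y\fa\subset K_\infty$, where $y\in K_\infty^\times$ and $\fa$ is a fractional ideal. We put $N(\Lambda)=1/(\|y\|\Nm\fa)$. Then
\begin{equation}\label{eq:norm}
\|x\|\ge1/N(\Lambda)\qquad\mbox{for all }x\in\Lambda\setminus\{0\}.
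\end{equation}
The covolume of $\Lambda$ is $\sqrt D/N(\Lambda)$. Its dual for the trace form is $\Lambda^*=y^{-1}\fa^{-1}\fd^{-1}$, and $N(\Lambda^*)=D/N(\Lambda)$. A polydisc of radii $r=(r_v)$ is a set $\{x:|x_v-a_v|\le r_v\mbox{ for all }v\}$.

\begin{lemma}\label{lem:count}
Let $\Lambda$ be an ideal lattice and $N=N(\Lambda)$. With absolute constants:
\begin{itemize}
\item[(a)] A polydisc whose radii equal $1$ contains $\lle1+N$ points of $\Lambda$.
\item[(b)] $\sum_{x\in\Lambda\setminus\{0\}}\omega(x)\lle N$.
\item[(c)] The polydisc of radii $r$ centred at $0$ contains at least $N\|r\|/\sqrt D$ points of $\Lambda$.
\item[(d)] A polydisc whose radii equal $1$ contains $\lle\sqrt D$ points of $\fd^{-1}$.
\end{itemize}
\end{lemma}

\begin{pf}
(a) Let $r_0=\frac13\max(1,N)^{-1/n}$. By (\ref{eq:norm}), a polydisc whose radii equal $r_0$ contains at most one point of $\Lambda$. The given polydisc is covered by $\lle r_0^{-n}$ of these.

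(b) Tile each $K_v$ by unit intervals or unit squares. Applying (a) to the products of tiles gives $\sum_{x\in\Lambda}\prod_v(1+|x_v|^2)^{-2}\lle1+N$. For $x\ne0$, the remaining factor $\prod_v(1+|x_v|^2)^{-1}$ is at most $\min(1,N)$, by (\ref{eq:norm}).

(c) The polydisc of radii $r/2$ has volume at least $\|r\|$. By averaging, one of its translates contains at least $N\|r\|/\sqrt D$ points. Subtract one of these points from all of them.

(d) Fix Schwartz functions $G_v\ge0$, depending only on $n_v$, such that $G_v\ge1$ on the unit disc and $\widehat G_v$ is supported in $|\xi|<1$. Let $G=\prod_vG_v$. Then $\widehat G$ vanishes on $\OK\setminus\{0\}$, so Poisson summation gives $\sum_{m\in\fd^{-1}}G(m-a)=\sqrt D\,\widehat G(0)$ for every $a\in K_\infty$.
\end{pf}

\subsection{From $L$-functions to lattice sums}

An idele $x=(x_\infty,x_f)$ defines the ideal lattice $\Lambda_x=\{ax_\infty:a\in K,\ ax_f\in\widehat\OK\}$, with $N(\Lambda_x)=1/\|x\|$. For a Schwartz function $F=\prod_vF_v$ on $K_\infty$, put
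$$\theta_F(x)=\sum_{z\in\Lambda_x\setminus\{0\}}F(z),\qquad Z_v(F_v,\sigma)=\int_{K_v^\times}F_v(x)\chi_v(x)|x|_v^\sigma\,d^\times x .$$
Integrals of $\theta_F$ are taken over $\A^\times/K^\times$. The norm sends the measure of this group to $V\,dr/r$, where $V=\sqrt D\,\mathrm{Res}_{s=1}\zeta_K(s)$.

\begin{lemma}[\cite{Ta}, section 4.4]\label{lem:tate}
For $0<\sigma<1$ and $X>0$,
\begin{multline*}
\Big|L(\sigma,\chi)\prod_vZ_v(F_v,\sigma)\Big|\le\int_{\|x\|\ge X}|\theta_F(x)|\,\|x\|^\sigma d^\times x\\
+D^{1/2-\sigma}\int_{\|x\|\ge1/(DX)}|\theta_{\widehat F}(x)|\,\|x\|^{1-\sigma}d^\times x
+V\left(\frac{|F(0)|X^\sigma}{\sigma}+\frac{|\widehat F(0)|X^{\sigma-1}}{(1-\sigma)\sqrt D}\right).
\end{multline*}
\end{lemma}

\begin{pf}
The left side is the modulus of Tate's integral for $\Phi=F\otimes\mathbf 1_{\widehat\OK}$. Its continuation is obtained by cutting at $\|x\|=X$ and applying Poisson summation where $\|x\|\le X$. If $\partial$ is a finite idele generating $\fd$, then $\widehat\Phi(x)=D^{-1/2}(\widehat F\otimes\mathbf 1_{\widehat\OK})(\partial x)$ and $\|\partial\|=1/D$. This gives the second integral. The last term bounds the two polar terms, which occur only when $\chi$ is a power of the norm.
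\end{pf}

\begin{lemma}\label{lem:arith}
We have $\zeta_K(1+\eps)\lle1$ and $V\lle D^{(1+\eps)/2}$. An integral ideal $\fa$ has $\lle\Nm\fa^{\eps}$ divisors.
\end{lemma}

\begin{pf}
First, $\zeta_K(1+\eps)\le\zeta(1+\eps)^n$. For $n\ge2$, Louboutin (\cite{Lo}) proved that the residue of $\zeta_K$ is at most $\big(\frac{e\log D}{2(n-1)}\big)^{n-1}$. Since $eu\le e^u$, this is at most $\eps^{-n}D^{\eps/2}$. Finally, the factor $(a+1)\Nm\mathfrak p^{-a\eps}$ is bounded in terms of $\eps$, and is at most $1$ if $\Nm\mathfrak p\ge2^{1/\eps}$. At most $n2^{1/\eps}$ prime ideals have a smaller norm.
\end{pf}

\section{The Weyl bound}

This section contains the proof of theorem \ref{th:weyl}. We choose test functions whose local integrals are large, and we bound the mean square of their theta series. That mean square is governed by the ambiguity function
$$W_F(h,\xi)=\int_{K_v}F(x+h)\overline{F(x)}\,e_v(-\xi x)\,dx .$$

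\subsection{Wave packets}

Fix $v$, and let $g(x)=\exp(-\pi n_v|x|^2)$, so that $\widehat g=g$. Let $c\in(0,1)$ be a small absolute constant. Put
$$b=\max(1,|\tau_v|)^{1/2},\qquad H=cb^{1/3},$$
and let $u=\tau_v/|\tau_v|$ if $|\tau_v|\ge1$, and $u=1$ otherwise. We define $\varphi_v$ on $K_v$ by
$$\varphi_v(b+y)=H^{-n_v/2}g(y/H)\,e_v(uby-uy^2/2).$$

\begin{lemma}\label{lem:local}
If $c$ is small enough, then $|Z_v(\varphi_v,1/2)|\gg Q_v^{-n_v/6}$.
\end{lemma}

\begin{pf}
Let $a=H/b\le c$. The substitution $x=b+y$, $y=Hz$ gives
$$Z_v(\varphi_v,1/2)=\chi_v(b)\,a^{n_v/2}\int g(z)E(z)|1+az|_v^{-1/2}dz,$$
where $E(z)=\chi_v(1+y/b)e_v(uby-uy^2/2)$ has modulus $1$.

Suppose $|az|\le1/2$. If $|\tau_v|\ge1$, then $\tau_v=ub^2$, and (\ref{eq:chilog}) gives $E(z)=1+O(|y|^3/b)=1+O(c^3|z|^3)$. If $|\tau_v|<1$, then $b=1$ and $E(z)=1+O(c|z|)$. In both cases, $|1+az|_v^{-1/2}=1+O(c|z|)$.

For $|az|>1/2$ we have $g(z)\le e^{-\pi/(8a^2)}g(z)^{1/2}$. The integral $\int g(z)^{1/2}|z-z_0|_v^{-1/2}dz$ is bounded uniformly in $z_0$. So this region contributes $O(a^{-1}e^{-\pi/(8a^2)})=O(c)$.

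The whole integral is therefore $1+O(c)$. Fix $c$ so that its modulus is at least $1/2$. Finally, $a^{n_v/2}\gg b^{-n_v/3}\ge Q_v^{-n_v/6}$.
\end{pf}

For a function $F$ on $K_v$ and $m\in K_v$, put
$$I_F(m)=\int_{K_v^\times}|W_F(x,m/x)|\,|x|_v^\eps\,d^\times x .$$
In the next lemma, $P$ runs over the tiles of a tiling of $K_v$ by unit intervals or unit squares.

\begin{lemma}\label{lem:packet}
Let $F$ be $\varphi_v$ or $\widehat\varphi_v$. Then $\sup|F|\ll1$, and
\begin{eqnarray}
\sup|F|\int|F(x)|\,|x|_v^\eps\,dx&\ll&Q_v^{n_v\eps},\label{eq:p1}\\
\int|W_F(x,0)|\,|x|_v^\eps\,dx&\ll&1,\label{eq:p2}\\
\sum_P\ \sup_{m\in P}\ |m|_v^\eps\,I_F(m)&\ll&Q_v^{n_v\eps}.\label{eq:p3}
\end{eqnarray}
\end{lemma}

\begin{pf}
A Gaussian integral gives $|\widehat\varphi_v(ub+\xi)|=H_1^{-n_v/2}g(\xi/H_1)$ with $H_1^2=H^2+H^{-2}$. (At a complex place, a rotation turns it into a product of two real Gaussian integrals.) Since $c\le H\le b\le Q_v$, we have $H_1\asymp H$. The bound on $\sup|F|$ and (\ref{eq:p1}) follow.

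Another Gaussian integral gives
$$|W_{\varphi_v}(h,\xi)|=2^{-n_v/2}\,g\Big(\frac{h}{\sqrt2H}\Big)\,g\Big(\frac{H(\xi+uh)}{\sqrt2}\Big).$$
By Plancherel's theorem, $|W_{\widehat\varphi_v}(h,\xi)|=|W_{\varphi_v}(-\xi,h)|$. Now $|h|\le|\xi|+|\xi-\bar uh|$ and $H\ge c$. Hence, for both choices of $F$, there is $u'$ of modulus $1$ such that
$$|W_F(h,\xi)|\le\exp\left(-c_1|h/H|^2-c_1H^2|\xi+u'h|^2\right),\qquad c_1=c^4/3 .$$
Taking $\xi=0$ proves (\ref{eq:p2}).

For (\ref{eq:p3}), we move the sum and the supremum inside the integral. With $r=|x|/H$,
$$|W_F(x,m/x)|\le e^{-c_1r^2}\exp\left(-c_1|m+u'x^2|^2/r^2\right).$$
As a function of $m$, the last factor is a Gaussian of width $r$, centred at a point of modulus $H^2r^2$. Therefore
$$\sum_P\sup_{m\in P}|m|_v^\eps\,|W_F(x,m/x)|\ll e^{-c_1r^2}(1+r)^6H^{2n_v\eps}.$$
Integrating against $|x|_v^\eps d^\times x$ gives $O(H^{3n_v\eps})$, and $H^3\le Q_v$.
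\end{pf}

\subsection{A second moment}

\begin{proposition}\label{pro:moment}
Let $F$ be $\varphi=\prod_v\varphi_v$ or its Fourier transform. Then
$$J:=\int_{\|x\|\ge D^{-1/2}}|\theta_F(x)|^2\,\|x\|^{1+\eps}d^\times x\lle(DQ)^\eps .$$
\end{proposition}

\begin{pf}
Let $\Phi=F\otimes\mathbf 1_{\widehat\OK}$. Opening the square,
$$|\theta_F(x)|^2=\sum_{a\in K^\times}|\Phi(ax)|^2-2\Re\big(\overline{F(0)}\,\theta_F(x)\big)+\sum_{h\in K^\times}\sum_{a\in K}\Phi((a+h)x)\overline{\Phi(ax)} .$$
By Poisson summation, the last sum over $a$ equals $\|x\|^{-1}\sum_{\xi\in K}W(hx,\xi/x)$. Here $W$ is the adelic ambiguity function of $\Phi$. Its archimedean part is $\prod_vW_{F_v}$, and its finite part is $D^{-1/2}$ times the indicator function of $\widehat\OK\times\fd^{-1}\widehat\OK$.

We separate the terms with $\xi=0$, and for them we use $1\le\sqrt D\,\|x\|$. In the other terms we put $m=h\xi$. We then drop the condition on $\|x\|$ and unfold. This gives $J\le J_1+J_2+J_3$, where
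\begin{eqnarray*}
J_1&=&3\sup|F|\int_{\A^\times}|\Phi(x)|\,\|x\|^{1+\eps}d^\times x,\\
J_2&=&\sqrt D\int_{\A^\times}|W(x,0)|\,\|x\|^{1+\eps}d^\times x,\\
J_3&=&\sum_{m\in K^\times}\int_{\A^\times}|W(x,m/x)|\,\|x\|^{\eps}d^\times x .
\end{eqnarray*}
The first two integrals factor over the places. Their finite parts are $\zeta_K(1+\eps)$ and $D^{-1/2}\zeta_K(1+\eps)$. So (\ref{eq:p1}) and (\ref{eq:p2}) give $J_1\lle Q^\eps$ and $J_2\lle1$. By the divisor bound of lemma \ref{lem:arith},
$$J_3=\frac1{\sqrt D}\sum_{m\in\fd^{-1}\setminus\{0\}}\ \sum_{\fa\mid m\fd}\Nm\fa^{-\eps}\prod_vI_{F_v}(m_v)\lle D^{\eps-1/2}\sum_{m\in\fd^{-1}}\prod_v|m_v|_v^\eps\,I_{F_v}(m_v).$$
By lemma \ref{lem:count}(d), each product of tiles contains $\lle\sqrt D$ of the points $m$. Hence (\ref{eq:p3}) gives $J_3\lle(DQ)^\eps$.
\end{pf}

\paragraph*{Proof of theorem \ref{th:weyl}}
Apply lemma \ref{lem:tate} with $F=\varphi$, $\sigma=1/2$ and $X=D^{-1/2}$. By the Cauchy--Schwarz inequality, proposition \ref{pro:moment} and lemma \ref{lem:arith}, each of the two integrals is
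$$\lle\left(VX^{-\eps}\right)^{1/2}(DQ)^{\eps/2}\lle D^{1/4+\eps}Q^{\eps}.$$
The polar terms are $\lle VD^{-1/4}\lle D^{1/4+\eps}$. It remains to divide by $\prod_v|Z_v(\varphi_v,1/2)|$, which costs a factor $\lle Q^{1/6}$ by lemma \ref{lem:local}.\hfill$\Box$

\section{Exponent pairs in every degree}

We turn to theorem \ref{th:vdc}.

\paragraph*{Sketch of the proof}
\begin{itemize}
\item Subsection \ref{ss:class} introduces a class of product functions on $K_\infty$. Each factor may or may not oscillate, and this freedom makes the class stable under differencing and Fourier transformation.
\item Subsection \ref{ss:AB} establishes the two processes for sums of such functions over ideal lattices. In the process $A$, the length of the shifts at each place is adapted to the oscillation at that place.
\item Subsection \ref{ss:end} inserts the resulting bounds into lemma \ref{lem:tate}.
\end{itemize}

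\subsection{A class of test functions}\label{ss:class}

Let $s>0$, $0<\delta\le1/2$ and $0<\eta\le\delta/8$. A \emph{phase of type $(s,\delta,\eta)$} is a holomorphic function $f$ on the disc $|z-1|<\delta$ such that
$$f(1)=0\qquad\mbox{and}\qquad|f'(z)-z^{-s}|\le\eta .$$
At a real place, we also require $f$ to be real on the real axis. Let $\cB$ be a set of functions on $\R$ or $\C$ on which every Schwartz seminorm is bounded.

We say that $F=\prod_vF_v$ has \emph{type $(s,\delta,\eta,\cB)$ and parameter $\alpha\in K_\infty^\times$} if, at each place, one of the following holds:
\begin{itemize}
\item $F_v\in\cB$ and $\alpha_v=1$. We call such a place \emph{flat}.
\item $F_v(x)=w(x)e_v(\alpha_vf(x))$, where $|\alpha_v|\ge1$, $f$ is a phase of type $(s,\delta,\eta)$, and $w\in\cB$ is supported in $|x-1|\le\eta$. We call such a place \emph{oscillating}.
\end{itemize}
Both $w$ and $f$ may depend on $v$. For an ideal lattice $\Lambda$, we write
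$$S=\sum_{x\in\Lambda}F(x),\qquad N=N(\Lambda),\qquad T=\|\alpha\|\ge1 .$$
In this section the type is regarded as fixed, so implied constants may depend on it.

Let $0\le\kappa\le1/2\le\lambda\le1$. We call $(\kappa,\lambda)$ \emph{uniform with loss $a$} if, for all $s$ and $\delta$, all sufficiently small $\eta$, and all $\cB$, the functions of type $(s,\delta,\eta,\cB)$ satisfy
\begin{equation}\label{eq:uniform}
S\lle D^a\left(T^\kappa N^{\lambda-\kappa}+1+N/T\right)
\end{equation}
for every field and every ideal lattice. The threshold for $\eta$ must not depend on $\cB$.

\begin{proposition}\label{pro:pairs}
Every van der Corput pair is uniform with loss $1$.
\end{proposition}

The proof uses the following form of stationary phase.

\begin{lemma}\label{lem:stationary}
Given $s$ and $\delta$, there are $\delta^*>0$ and $C_0$ with the following property. If $\eta$ is small enough, then for each $\cB$ there is a bounded set $\cB^*$ such that, at an oscillating place,
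$$\widehat F_v(\alpha_v\xi)=|\alpha_v|_v^{-1/2}\,w^*(\xi)\,e_v(-\alpha_vf^*(\xi))+|\alpha_v|_v^{-2}\,R(\xi).$$
Here $f^*$ is a phase of type $(1/s,\delta^*,C_0\eta)$, the functions $w^*$ and $R$ belong to $\cB^*$, and $w^*$ is supported in $|\xi-1|\le C_0\eta$.
\end{lemma}

\begin{pf}
In this proof, the constants in $O(\eta)$ depend only on $s$ and $\delta$. By Cauchy's estimates, there is a small $\delta_1=\delta_1(s,\delta)$ such that $|f''+s|\le s/2$ on $|z-1|\le\delta_1$ when $\eta$ is small. So $f'$ is injective on this disc, and its image contains the disc $|\xi-1|<\delta^*:=s\delta_1/4$. The inverse function satisfies $z(\xi)=\xi^{-1/s}+O(\eta)$, and it is real on the real axis if $f$ is. Let $f^*$ be the primitive of $z(\xi)$ which vanishes at $1$. It differs from $\xi z(\xi)-f(z(\xi))$ by a constant. We have
$$\widehat F_v(\alpha_v\xi)=\int w(x)\,e_v\big(\alpha_v(f(x)-\xi x)\big)dx .$$
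Choose $C_0$ so that $|z(\xi)-\xi^{-1/s}|\le C_0\eta$, and so that $|f'-1|\le C_0\eta/4$ on the support of $w$. Let $\psi$ be a smooth function, equal to $1$ for $|\xi-1|\le C_0\eta/2$ and supported in $|\xi-1|\le C_0\eta$.

On the support of $1-\psi$ we have $|f'(x)-\xi|\gg1+|\xi|$. Repeated integration by parts bounds the integral by $O_p\big((|\alpha_v|(1+|\xi|))^{-p}\big)$ for every $p$. Each derivative in $\xi$ costs a factor $O(|\alpha_v|)$. Hence $R(\xi)=|\alpha_v|_v^2(1-\psi(\xi))\widehat F_v(\alpha_v\xi)$ stays in a bounded set.

On the support of $\psi$, write $z=z(\xi)$ and substitute
$$y=(x-z)\Big(-\int_0^1(1-r)f''(z+r(x-z))\,dr\Big)^{1/2}.$$
Both $x$ and $z$ are $1+O(\eta)$, so $dy/dx=\sqrt{s/2}+O(\eta)$ and the substitution is invertible. It gives $f(x)-\xi x=f(z)-\xi z-y^2$. Therefore
$$\psi(\xi)\widehat F_v(\alpha_v\xi)=e_v(-\alpha_vf^*(\xi))\int G(y,\xi)\,e_v(-\alpha_vy^2)\,dy,$$
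where $G$ has bounded support, and bounded derivatives of each order by Cauchy's estimates. The Fourier transform of $e_v(-\alpha_vy^2)$ has constant modulus $|2\alpha_v|_v^{-1/2}$. By Parseval's formula, the last integral and each of its derivatives in $\xi$ are $O(|\alpha_v|_v^{-1/2})$. This defines $w^*$.
\end{pf}

We enlarge $\cB^*$ so that it contains the Fourier transforms of the elements of $\cB$. Since $w^*(0)=0$, multiplying over the places gives
\begin{equation}\label{eq:Fhat}
\widehat F(\alpha\xi)\lle T^{-1/2}\omega(\xi)\qquad\mbox{and}\qquad\widehat F(0)\lle T^{-2}.
\end{equation}
Poisson summation reads
\begin{equation}\label{eq:poisson}
S=\frac{N}{\sqrt D}\sum_{\xi\in\alpha^{-1}\Lambda^*}\widehat F(\alpha\xi),\qquad\mbox{with}\quad N(\alpha^{-1}\Lambda^*)=\frac{DT}{N}.
\end{equation}
Lemma \ref{lem:count}(b), applied to $S$ directly and then to (\ref{eq:poisson}), gives
\begin{equation}\label{eq:basic}
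S\lle1+N\qquad\mbox{and}\qquad S\lle N/T+\sqrt{DT}.
\end{equation}
So $(0,1)$ is uniform with loss $0$. These two bounds also prove (\ref{eq:uniform}), for every pair and with $a=1/2$, when $N\le1$ or $N\ge T$. In the next subsection we therefore assume $1\le N\le T$.

\subsection{The two processes}\label{ss:AB}

\begin{lemma}\label{lem:B}
If $(\kappa,\lambda)$ is uniform with loss $a\ge0$, then $B(\kappa,\lambda)$ is uniform with loss $a+1/2$.
\end{lemma}

\begin{pf}
Expand the product over $v$ of the formulas of lemma \ref{lem:stationary}. We get
$$\widehat F(\alpha\xi)=T^{-1/2}\sum_{Y}T_Y^{-3/2}F_Y(\xi),\qquad T_Y=\prod_{v\in Y}|\alpha_v|_v ,$$
where $Y$ is the set of oscillating places at which the term $R$ is chosen. There are at most $2^n$ such sets. The function $F_Y$ has type $(1/s,\delta^*,C_0\eta,\cB^*)$ and is flat on $Y$. Its parameter has norm $T/T_Y$. We apply (\ref{eq:uniform}) to $F_Y$ in (\ref{eq:poisson}). With $M=DT/N$,
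$$S\lle D^{a-1/2}NT^{-1/2}\left(T^\kappa M^{\lambda-\kappa}+1+M/T\right)\lle D^{a+1/2}\,T^{\lambda-1/2}N^{1+\kappa-\lambda}.$$
This is the required bound.
\end{pf}

\begin{lemma}\label{lem:A}
If $(\kappa,\lambda)$ is uniform with loss $1$, then $A(\kappa,\lambda)$ is uniform with loss $1/2$.
\end{lemma}

\begin{pf}
We must show that $|S|^2\lle DM$, where $M=(T^\kappa N^{\lambda+1})^{1/(\kappa+1)}$.

If $N\ge T^{2/3}$, then $M\ge T$ because $\lambda\ge1/2$, and the second bound of (\ref{eq:basic}) suffices. If $M\ge N^2$, the first bound suffices. We may thus assume $N<T^{2/3}$ and $M<N^2$. Then
\begin{equation}\label{eq:M}
M\ge N^{3/2}\ge\max(N,N^3/T),
\end{equation}
and $M/N=T^\vartheta$ for some $\vartheta\in[0,1]$.

Let $\mathcal H$ be the set of $h\in\Lambda$ such that $|h_v|\le\eta|\alpha_v|^{-\vartheta}$ for all $v$. By lemma \ref{lem:count}(c),
$$|\mathcal H|\ge\eta^nN^2/(M\sqrt D).$$
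We have $|\mathcal H|\,S=\sum_{x\in\Lambda}\sum_{h\in\mathcal H}F(x+h)$. The Cauchy--Schwarz inequality with the weight $\omega$, together with lemma \ref{lem:count}(b), gives
\begin{equation}\label{eq:CS}
|S|^2\lle\frac{N}{|\mathcal H|^2}\sum_{h',h''\in\mathcal H}\Big|\sum_{x\in\Lambda}G(x)\Big|,\qquad G(x)=\frac{F(x+h)\overline{F(x)}}{\omega(x-h'')},
\end{equation}
where $h=h'-h''$. If $h=0$, the inner sum is $\lle N$. These terms contribute $\lle N^2/|\mathcal H|\lle\sqrt D\,M$.

Let $h\ne0$, so that $0<|h_v|\le2\eta$ for all $v$. The function $G$ is a product over the places. At a flat place of $F$, its factor stays in a bounded set. At an oscillating place, its factor is $w_1(x)e_v(-s\alpha_vh_vf_1(x))$, where $w_1$ stays in a bounded set and is supported in $|x-1|\le\eta$. Here $f_1(1)=0$ and, for $|z-1|<\delta/2$,
$$f_1'(z)=-\frac1s\int_0^1f''(z+rh_v)\,dr=z^{-s-1}+O_{s,\delta}(\eta).$$
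If $|s\alpha_vh_v|<1$, the whole factor stays in a bounded set, and we count the place as flat for $G$.

Thus $G$ has a fixed type $(s+1,\delta/2,O_{s,\delta}(\eta),\cB_1)$. The norm of its parameter is
$$T_1=\prod_v\max(1,|s\alpha_vh_v|)^{n_v},$$
the product being over the oscillating places of $F$. The definition of $\mathcal H$ gives $T_1\lle T^{1-\vartheta}=TN/M$. At the flat places of $F$ we have $|\alpha_vh_v|\le1$, so $T\|h\|\lle T_1$. With (\ref{eq:norm}), this gives $1/T_1\lle N/T$.

We now apply (\ref{eq:uniform}) to $G$. The terms with $h\ne0$ contribute to (\ref{eq:CS})
$$\lle DN\left((TN/M)^\kappa N^{\lambda-\kappa}+1+N^2/T\right)=D\left(M+N+N^3/T\right).$$
By (\ref{eq:M}), this is at most $3DM$.
\end{pf}

\paragraph*{Proof of proposition \ref{pro:pairs}}
The map $B$ is an involution, so every van der Corput pair comes from a word in which $B$ never occurs twice in a row. Start from $(0,1)$, which has loss $0$. By lemmas \ref{lem:B} and \ref{lem:A}, the loss is at most $1/2$ after each $A$ and at most $1$ after each $B$.\hfill$\Box$

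\subsection{End of the proof of theorem \ref{th:vdc}}\label{ss:end}

Fix $\sigma\in(0,1)$ and a finite set of van der Corput pairs. Choose $\eta$ small enough for all of them, with $s=1$ and $\delta=1/2$. On each of $\R$ and $\C$, fix a non-zero smooth function $w\ge0$ supported in $|x-1|\le\eta$. Take $F_v=w\overline{\chi_v}$. Then $Z_v(F_v,\sigma)\gg1$.

By (\ref{eq:chilog}), the function $F$ has a fixed type. It oscillates with phase $\log z$ and parameter $\tau_v$ where $|\tau_v|\ge1$, and it is flat elsewhere. Hence $T\le Q\lle T$.

Lemma \ref{lem:count}(b) and (\ref{eq:Fhat}) give, for every idele $x$,
$$\theta_F(x)\lle1/\|x\|\qquad\mbox{and}\qquad\theta_{\widehat F}(x)\lle\sqrt T/\|x\| .$$
When $N=1/\|x\|$ lies in $[1,T]$, proposition \ref{pro:pairs} gives $\theta_F(x)\lle DT^\kappa N^{\lambda-\kappa}$. We apply lemma \ref{lem:tate} with $X=1/T$. The part $\|x\|\ge1$ of the first integral is $\lle V$, and so are the polar terms. The second term is $\lle V\sqrt D\,T^{1/2-\sigma}$. Since $V\lle D$,
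\begin{equation}\label{eq:final}
L(\sigma,\chi)\lle D^2\Big(1+T^{1/2-\sigma}+\int_1^T\min_{(\kappa,\lambda)}T^\kappa N^{\lambda-\kappa-\sigma}\,\frac{dN}N\Big).
\end{equation}
With a single pair and $\sigma=\lambda-\kappa$, we have $1/2-\sigma\le\kappa$, and (\ref{eq:pairs}) follows.

For $\sigma=1/2$, we use the pair $ABA^3B(0,1)=(11/82,57/82)$ and its image $(16/82,52/82)$ under $B$. The minimum in (\ref{eq:final}) becomes
$$\min\left(T^{11/82}N^{5/82},\,T^{16/82}N^{-5/82}\right).$$
Splitting at $N=\sqrt T$ shows that the integral is $O(T^{27/164})$. This proves (\ref{eq:subweyl}).\hfill$\Box$

\section{Real parts of the zeros}

Theorem \ref{th:zeros} follows from the Poisson--Jensen formula in a half-plane, which is applied to $\zeta$ in \cite{BSY}.

\begin{lemma}\label{lem:jensen}
Fix $\sigma\in[1/2,1)$ and $\mu\ge0$. Suppose that $\zeta_K(\sigma+it)\lle D^2(1+|t|)^{\mu n}$ for all $K$ and $t$. Then
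$$\E_U\max(0,\beta-\sigma)\le\mu+O\left(\frac{\log2\Delta}{\log U}\right).$$
\end{lemma}

\begin{pf}
We may assume that $U$ exceeds a large absolute constant. The function
$$G(z)=\zeta_K(z)\,\frac{z-1}{z+1-2\sigma}$$
is holomorphic and of polynomial growth in $\Re z\ge\sigma$. It has the same modulus as $\zeta_K$ on the line $\Re z=\sigma$, and $G(\sigma+U)\ge1/2$. The Poisson--Jensen inequality at $\sigma+U$ gives
$$\frac12\sum_{\beta>\sigma}\log\frac{(U+\beta-\sigma)^2+\gamma^2}{(U-\beta+\sigma)^2+\gamma^2}\le\log2+\frac1\pi\int_\R\log|\zeta_K(\sigma+it)|\,\frac{U\,dt}{U^2+t^2}.$$
The right side is at most $\mu n\log U+O(n\log2\Delta)$. Since $\mathrm{artanh}\,y\ge y$ on $[0,1)$, each zero contributes at least $2U(\beta-\sigma)/(U^2+1+\gamma^2)$ to the left side. Hence
\begin{equation}\label{eq:num}
\sum_{\beta>\sigma}\frac{U(\beta-\sigma)}{U^2+\gamma^2}\le\frac{\mu n}2\log U+O(n\log2\Delta).
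\end{equation}
On the other hand, the Hadamard factorisation of the completed zeta function (\cite{St}, lemma 1) and Stirling's formula give
$$\sum_\rho\Re\frac1{U-\rho}=\frac12\log D+\frac n2\log U+O(n).$$
Since $0<\beta<1$, we have $\Re\frac1{U-\rho}\le\frac U{U-1}\cdot\frac U{U^2+\gamma^2}$. Therefore
$$\sum_\rho\frac U{U^2+\gamma^2}\ge\frac n2\log U-O(n).$$
Dividing (\ref{eq:num}) by this sum proves the lemma.
\end{pf}

\paragraph*{Proof of theorem \ref{th:zeros}}
The measure $\mathbb P_U$ is invariant under $\beta\mapsto1-\beta$, so $\E_U|\beta-1/2|=2\,\E_U\max(0,\beta-1/2)$. The first bound follows from (\ref{eq:subweyl}) and lemma \ref{lem:jensen}.

For the second bound, let $\kappa=1/(2^j-2)$. By induction on $j$, we have $A^{j-2}B(0,1)=(\kappa,1-(j-1)\kappa)$. Since $\log(2Q)\ll_jQ^\kappa$, inequality (\ref{eq:pairs}) lets us apply lemma \ref{lem:jensen} with $\sigma=1-j\kappa$ and $\mu=2\kappa$. Markov's inequality then gives
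$$\mathbb P_U\left(\beta\ge1-\frac{j\kappa}2\right)\le\frac2{j\kappa}\,\E_U\max(0,\beta-\sigma)\le\frac4j+O_j\left(\frac{\log2\Delta}{\log U}\right).$$
\hfill$\Box$

\end{document}
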